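\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{Conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\e}{\mathbf e}
\newcommand{\im}{\operatorname{Im}}

\title{\bf A Chebotarev Theorem for Iterative $q$-Difference Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

A linear $q$-difference system
$$Y(qx)=A(q,x)Y(x),\qquad A\in GL_r(\C(q,x)),$$
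changes its nature when $q$ is specialized to a root of unity $\zeta$ of order $n$. The $n$-th iterate of the difference operator becomes linear. Its matrix
$$C_\zeta(x)=A(\zeta,\zeta^{n-1}x)\cdots A(\zeta,\zeta x)A(\zeta,x)$$
is the \emph{curvature} at $\zeta$, the counterpart of the $p$-curvature of a differential equation. C.~Hardouin \cite{H} built a Galois theory at roots of unity for modules endowed with an iterative $q$-difference structure, and the curvature is exactly the obstruction to such a structure. At the end of \cite{H} she asks, for reductions at the places of a number field, when a given $q$-difference module acquires an iterative structure. We study this question when $q$ is an indeterminate, so that the places are the cyclotomic polynomials. Our object is the set
$$S(A)=\{n\ge1 \ :\ C_\zeta=I \text{ for all primitive $n$-th roots of unity } \zeta\}.$$

One extreme case is understood. After the work of L.~Di Vizio over number fields \cite{DV}, Di Vizio and Hardouin \cite{DH} proved that $S(A)$ is cofinite if and only if the system has a rational fundamental matrix. This is the $q$-analogue of Grothendieck's conjecture. But for many systems $S(A)$ is neither finite nor cofinite. For hypergeometric equations one meets interlacing conditions, which depend on $n$ through a congruence (see Example \ref{ex:hyp}, and \cite{ABDJ} for the related integrality criteria). For general systems, \cite{DH} extracts information at $x=0$ from the vanishing of infinitely many curvatures. To our knowledge, no structure theorem for $S(A)$ has been published.

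The differential case suggests what to expect. If $\alpha$ is algebraic, the primes at which $xy'=\alpha y$ has zero $p$-curvature are described by the theorem of Chebotarev. For a general differential equation it is not even known that these primes have a density (see the experiments in \cite{Mo}). We prove that a law of this kind holds for all $q$-difference systems.

A set of positive integers is \emph{eventually periodic} if it differs by a finite set from a finite union of residue classes. We call it \emph{nearly periodic} if it is the union of an eventually periodic set and of a set with $O(N^\beta)$ elements up to $N$, for some $\beta<1$. We call $A$ \emph{cyclotomic} if it is defined over $\Qb$ and if the poles $x\ne0,\infty$ of $A^{\pm1}$ are roots of unity times rational powers of $q$.

\begin{theorem}\label{thm:A}
For every $A\in GL_r(\C(q,x))$, the set $S(A)$ is nearly periodic. If $A$ is cyclotomic, then $S(A)$ is eventually periodic.
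\end{theorem}

In particular $S(A)$ always has a rational density, both among the integers and among the primes. A cyclotomic system which has an iterative structure for infinitely many orders, however sparse, has one for all the orders in an arithmetic progression.

The same law governs every algebraic condition on the curvatures. For a polynomial $P(q,x,Y)$ in $q$, $x$ and the entries of a matrix $Y$, let $S(A,P)$ be the set of $n$ such that $P(\zeta,x,C_\zeta(x))=0$ for all primitive $n$-th roots of unity $\zeta$. The \emph{confluent} systems of Definition \ref{def:conf} include the $q$-deformations $A=I+(q-1)G(x)$ of all differential systems $xY'=GY$ with $G$ finite at $0$ and $\infty$. The other singularities may be irregular.

\begin{theorem}\label{thm:B}
\begin{enumerate}
\item If $A$ is confluent, or if $S(A)$ is infinite, then $S(A,P)$ is nearly periodic for every $P$.
\item If $A$ is cyclotomic and $S(A)$ is infinite, then $S(A,P)$ is eventually periodic for every $P$.
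\end{enumerate}
\end{theorem}

Both classes of sets are stable under finite unions and intersections. So Theorem \ref{thm:A} follows by taking for $P$ the entries of $Y-I$.

The idea is that a single root of unity with trivial curvature controls all the others. Near such a root, an iterate of the system is close to a differential system. Moreover, up to Galois conjugation, every root of unity of order $n$ lies at distance $O(1/n)$ from it. This leads to an exact formula for the curvature as an exponential polynomial in $n$. Its coefficients are holomorphic, of order less than one, on a sector of opening greater than $\pi$. Such an expression either vanishes identically on a residue class or has few zeros in it.

Several ingredients come from elsewhere. Solutions of minimal growth on a strip, and the trigonometric nature of their monodromy, are due to V.~Buslaev and A.~Fedotov \cite{BF}. Related cocycles are studied by S.~Garoufalidis and C.~Wheeler \cite{GW}, and confluence for $|q|\neq1$ is due to J.~Sauloy \cite{Sa}. The shape of our statements is that of the Skolem--Mahler--Lech theorem and of its density version by J.-P.~B\'ezivin \cite{Be}.

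Section 2 contains the algebraic preliminaries. In Section 3 we establish the formula for the curvature, and in Section 4 we deduce the first part of Theorem \ref{thm:B}. Section 5 treats cyclotomic systems. There an arithmetic argument shows that the limit differential system is globally nilpotent, and this forces the coefficients of the formula to be quasi-analytic. In Section 6 we draw consequences for Galois groups and say what remains open. In particular, we do not prove the conjecture of \cite[\S5]{H}, which amounts to Grothendieck's conjecture for differential equations.

Throughout, $\e(z)=\exp(2\pi iz)$ and $\sigma f(q,x)=f(q,qx)$. The letters $C$ and $c$, when they occur in estimates, denote positive constants which may change from line to line.

\section{Curvatures and iterative structures}

In this section we fix the vocabulary and reduce Theorem \ref{thm:B} to confluent systems.

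\subsection{Definitions}

Put $A_k=\sigma^{k-1}(A)\cdots\sigma(A)A$. On row vectors, consider the semilinear operator $\Phi(v)=\sigma(v)A$, so that $\Phi^k(v)=\sigma^k(v)A_k$. For all but finitely many roots of unity $\zeta$, the matrix $A(\zeta,x)$ is defined and invertible. We exclude the orders of the other ones from $S(A)$ and $S(A,P)$. If $\zeta$ has order $n$, then $\Phi^n$ specializes to right multiplication by $C_\zeta=A_n(\zeta,x)$.

A change of basis replaces $A$ by $\sigma(Q)AQ^{-1}$, and $C_\zeta$ by $QC_\zeta Q^{-1}$ for almost all $\zeta$. Up to finite sets, it does not change $S(A)$, nor the collection of all the sets $S(A,P)$.

\begin{prop}
Let $\zeta\ne1$. The specialized module $(\C(x)^r,\Phi)$ underlies an iterative $\zeta$-difference module in the sense of \cite{H} if and only if $C_\zeta=I$.
\end{prop}

\begin{proof}
An iterative structure satisfies $(\delta^{(1)})^n=0$, which implies $\Phi^n=\mathrm{id}$ (see \cite[\S5]{H}). Conversely, if $\Phi^n=\mathrm{id}$, Galois descent for $\C(x)/\C(x^n)$ gives a basis fixed by $\Phi$. One lets the operators $\delta^{(k)}$ of $\C(x)$ act on the coordinates in this basis.
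\end{proof}

\begin{defin}\label{def:conf}
We say that $A$ is \textbf{regular} at $\zeta$ if there is $d\in\C[q^{\pm1},x]$, of degree $\nu\geq1$ in $x$, such that
\begin{enumerate}
\item $d(\zeta,x)$ has degree $\nu$ and $d(\zeta,0)\ne0$,
\item the entries of $dA$ and $dA^{-1}$ are polynomials of degree $\le\nu$ in $x$, whose coefficients have no pole at $q=\zeta$.
\end{enumerate}
We say that $A$ is \textbf{confluent} at the order $m$ if $m\in S(A)$ and $A$ is regular at all primitive $m$-th roots of unity. We say that $A$ is confluent if this holds for some $m$.
\end{defin}

\begin{remark}[Classical case]
If $G\in M_r(\C(x))$ has no pole at $0$ and $\infty$, then $I+(q-1)G$ is confluent at the order $1$.
\end{remark}

\subsection{Stable lattices}

Every difference module over $k(q,x)$, where $k\subset\C$, has a cyclic vector, both for $\sigma$ and for its powers \cite[\S1.3]{DV}. The vector remains cyclic under almost all specializations of $q$. The following standard fact on Newton polygons will be used three times.

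\begin{lemma}\label{lem:newton}
Let $F$ be a field with a non-archimedean absolute value and an isometric automorphism $\sigma$. Let $\Phi$ be a bijective semilinear operator on $F^r$, and $v$ a cyclic vector, with $\Phi^rv=\sum_{i<r}a_i\Phi^iv$. If some power $\Phi^n$, $n\geq1$, is linear and unipotent, then $|a_i|\le1$ for all $i$, and $|a_0|=1$.
\end{lemma}

\begin{proof}
The operators $\Phi^k$, $k\in\Z$, are uniformly bounded. In the cyclic basis, the determinant of $\Phi^k$ has absolute value $|a_0|^k$. Hence $|a_0|=1$.

Suppose that $\lambda=\max|a_i|^{1/(r-i)}>1$. Give the twisted polynomial ring $F[T;\sigma]$ the norm $\max|c_i|\lambda^i$. The least and the greatest index at which this maximum is attained are additive in products. For $L=T^r-\sum a_iT^i$ they are distinct. Write $T^k=Q_kL+R_k$ with $\deg R_k<r$. The $R_k$ are bounded, because $R_k(\Phi)v=\Phi^kv$. So for large $k$ the norm of $Q_kL=T^k-R_k$ is attained only at the index $k$, a contradiction.
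\end{proof}

\begin{coro}\label{cor:normal}
If $S(A)$ is infinite, then after a change of basis $A$ is regular at almost all roots of unity. It is then confluent at every large $m\in S(A)$. If $A$ is cyclotomic, we may keep it defined over $\Qb$ and take for $d$ a product of binomials $x^u-q^v$, with $u\ge1$ and $v\in\Z$.
\end{coro}

\begin{proof}
Choose a cyclic vector and specialize at a root of unity of large order in $S(A)$. The orders of the $a_i$ at $x=0$ and $x=\infty$ do not change. By Lemma \ref{lem:newton}, the companion matrix and its inverse have no pole at these two points. This proves the first assertion.

In the cyclotomic case, glue the lattices spanned by the cyclic basis at $0$ and $\infty$ with the standard lattice on $\mathbb G_m$. We get a vector bundle on the projective line over $\Qb(q)$, which is free on the complement of $x=1$. In a basis over this complement, $A^{\pm1}$ is finite at $0$ and $\infty$, and its only possible new poles are $x=1$ and $x=q^{-1}$.
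\end{proof}

\subsection{An arithmetic lemma}

\begin{lemma}\label{lem:farey}
Fix $m\ge1$. For $0\le b<m$ prime to $m$ and $1\le j\le2m$, let $\mathcal N_{b,j}$ be the set of $n$ such that
$$\zeta_n=\e\Big(\frac bm+\frac j{mn}\Big)$$
is a primitive $n$-th root of unity. These sets are periodic modulo $mj$, and they cover the positive integers.
\end{lemma}

\begin{proof}
The condition is that $a=(bn+j)/m$ be an integer prime to $n$. As $\gcd(a,n)$ divides $j$, it depends only on $n$ modulo $mj$.

Given $n$, write $m=gm'$ and $n=gn'$ with $g=\gcd(m,n)$. Put $\epsilon=2$ if $g$ is even and $m'n'$ is odd, and $\epsilon=1$ otherwise. The solutions of $am'-bn'=\epsilon$ are the pairs $(a_0+tn',b_0+tm')$, $t\in\Z$. They satisfy $\gcd(a,n')=\gcd(b,m')=1$. For a prime $\ell\mid g$, the condition $\ell\nmid ab$ excludes at most two classes of $t$ modulo $\ell$, and at most one if $\ell=2$, by the choice of $\epsilon$. So some solution has $\gcd(a,n)=\gcd(b,m)=1$. Take $j=\epsilon g$ and reduce $b$ modulo $m$.
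\end{proof}

\section{Confluence at a root of unity}\label{sec:conf}

In this section $A$ is confluent at the order $m$, and $\zeta=\e(b/m)$ is a primitive $m$-th root of unity. We set
$$q=\zeta\,\e(\tau/m),\qquad x=\e(z),\qquad H(z,\tau)=A_m(q,x)=I+\tau G(z,\tau).$$
The $m$-th iterate of the system becomes
\begin{equation}\label{eq:diff}
\Psi(z+\tau)=H(z,\tau)\Psi(z).
\end{equation}
Its limit for $\tau\to0$ is the differential system
\begin{equation}\label{eq:ode}
dY/dz=G(z,0)Y.
\end{equation}
Let $d_m=\prod_{k<m}\sigma^k(d)$, and let $\Sigma$ be the set of zeros in $z$ of $d_m$ at $\tau=0$. This set is non-empty, discrete, stable under $z\mapsto z+1/m$, and contained in a horizontal strip. Let $\mu$ be the largest multiplicity of these zeros. The entries of $d_mG$ are polynomials of degree $\le m\nu$ in $x$, holomorphic at $\tau=0$. Therefore, for $0<\rho\le1$,
\begin{equation}\label{eq:G}
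\|G(z,\tau)\|\le C\rho^{-\mu}\quad\text{if }\ \operatorname{dist}(z,\Sigma)\ge\rho\ \text{ and }\ |\tau|\le c\rho^\mu .
\end{equation}

\subsection{Sectorial solutions}

Let $\Theta=[\theta_1,\theta_2]\subset\R\setminus\pi\Z$ and $0<2\alpha<\theta_2-\theta_1$. We call $\theta\in\Theta$ \emph{admissible} for $\tau$ if $\alpha<\theta-\arg\tau<\pi-\alpha$. Every point of
$$\Lambda=\{0<|\tau|<\tau_0,\ \ \theta_1-\pi+\alpha<\arg\tau<\theta_2-\alpha\}$$
has an admissible direction. \emph{The opening of $\Lambda$ is greater than $\pi$.} We shrink $\tau_0$ whenever necessary.

\begin{prop}\label{prop:sol}
Assume that the lines $z_*+e^{i\theta}\R$, $\theta\in\Theta$, avoid $\Sigma$. Let $\mathcal B_\theta$ be their $\varepsilon$-neighbourhoods, with $\varepsilon$ small. For $\tau\in\Lambda$, equation \eqref{eq:diff} has a solution $\Psi(z,\tau)$, meromorphic in $z\in\C$, such that $\Psi(z_*,\tau)=I$ and the following holds. Whenever $\theta$ is admissible for $\tau$ and $z\in\mathcal B_\theta$, the matrices $\Psi^{\pm1}$ are holomorphic in $(z,\tau)$ and
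$$\|\Psi(z,\tau)^{\pm1}\|\le Ce^{C|\im z|}.$$
\end{prop}

\begin{proof}
Let $V$ be the $2\varepsilon$-neighbourhood of the union of the lines. It is star-shaped about $z_*$, it lies at positive distance from $\Sigma$, and $|z-z_*|\le C(1+|\im z|)$ on $V$.

\emph{Step 1: an approximate solution.} For a matrix $B$, rational in $x$, let $U(z,\tau)$ be the transport of $dW/dz=BW$ from $z$ to $z+\tau$. Fix an integer $K$. The rule $B\mapsto(U-I)/\tau$ induces a holomorphic self-map of $M_r(\C[x]/x^K)$. It depends holomorphically on $\tau$ and is the identity for $\tau=0$. By the implicit function theorem there is a jet $B \bmod x^K$, holomorphic in $\tau$ and equal to that of $G$ at $\tau=0$, such that $U\equiv H \bmod x^K$. The same holds at $x=\infty$.

Choose $x_1\in\e(\Sigma)$. Both jets are realized by a matrix
$$B=G(z,0)+\frac{p(x,\tau)}{(x-x_1)^{2K-1}},\qquad \deg_xp\le2K-1,\quad p(x,0)=0 .$$
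Then $U^{-1}H-I$ is divisible by $\tau^2$ and vanishes to order $K$ at $x=0$ and $x=\infty$. So it is $O(|\tau|^2e^{-2\pi K|\im z|})$ on $V$.

Let $W$ solve $dW/dz=BW$ on $V$, with $W(z_*)=I$. For small $\tau$ we have $\|B\|\le1+\sup_V\|G(\cdot,0)\|$ on $V$. Hence $\|W^{\pm1}\|\le Ce^{C_0|\im z|}$, with $C_0$ independent of $K$. Take $2\pi K\ge2C_0+1$. The substitution $\Psi=W\Xi$ turns \eqref{eq:diff} into
\begin{equation}\label{eq:xi}
\Xi(z+\tau)=(I+\tau h(z))\,\Xi(z),\qquad \|h(z)\|\le C|\tau|e^{-|\im z|},
\end{equation}
where $I+\tau h=W^{-1}U^{-1}HW$.

\emph{Step 2: solution on one strip.} Let $\theta$ be admissible, and let $f$ be holomorphic on $\mathcal B=\mathcal B_\theta$ with $\|f\|\le e^{-|\im z|}$. For $z\in\mathcal B+\tau/2$, put
$$\mathcal If(z)=\int_{z-\tau/2+e^{i\theta}\R}\frac{f(\xi)\,d\xi}{1-\e((z-\xi)/\tau)}.$$
On the path, the denominator is $1+\e(-se^{i\theta}/\tau)$ with $s\in\R$. Its modulus is bounded below in terms of $\alpha$. Thus $\|\mathcal If\|\le C$. If both points $z\pm\tau/2$ lie in $\mathcal B$, the residue at $\xi=z$ gives
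$$\mathcal If(z+\tau)-\mathcal If(z)=\tau f(z).$$
For $|\tau|<\varepsilon$, this identity extends $\mathcal If$ holomorphically to all of $\mathcal B$, again with a uniform bound.

Consequently $\Xi\mapsto I+\mathcal I(h\Xi)$ is a contraction on the bounded holomorphic matrices on $\mathcal B$. Its fixed point $\Xi_\theta=I+O(\tau)$ is holomorphic in $\tau$ and solves \eqref{eq:xi}. Set $\Psi_\theta=W\Xi_\theta\,\Xi_\theta(z_*)^{-1}$, and extend it meromorphically to $\C$ by \eqref{eq:diff}.

\emph{Step 3: independence of $\theta$.} Let $\theta'$ be admissible too. Then so are the directions between $\theta$ and $\theta'$. Let $z\in\mathcal B_{\theta'}$ be at distance $y$ from the line $z_*+\tau\R$. The segment of $z+\tau\R$ joining $z$ to $\mathcal B_\theta$ lies in the union of the intermediate strips. It has length $O(1+y)$, and its points $\xi$ satisfy $|\im\xi|\ge cy-C$.

Continuation along this segment by \eqref{eq:xi} involves $O((1+y)/|\tau|)$ factors of the form $I+O(|\tau|^2e^{-cy})$. So $\Xi_\theta$ extends to a bounded holomorphic matrix on $\mathcal B_{\theta'}$. Then $\Xi_{\theta'}^{-1}\Xi_\theta$ is $\tau$-periodic, entire and bounded, hence constant. The normalization at $z_*$ gives $\Psi_\theta=\Psi_{\theta'}$.
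\end{proof}

\subsection{Crossing matrices}

We now take $\Theta\subset(\alpha,\pi-\alpha)$, so that every $\theta\in\Theta$ is admissible for $\tau>0$. Put $\kappa=\mu/(\mu+1)<1$.

\begin{defin}
We denote by $\mathcal E$ the ring of functions which are holomorphic on $\Lambda$, for some $\tau_0$, and are $O(\exp(C|\tau|^{-\kappa}))$ for some $C$.
\end{defin}

Let $z'$ and $z''$ be base points as in Proposition \ref{prop:sol}, with solutions $\Psi'$ and $\Psi''$. Assume that for $\theta\in\Theta$ the line through $z''$ is to the right of the line through $z'$, and that exactly one point $a\in\Sigma$ lies between them. Let $a_l(\tau)$ be the zeros of $d_m$ tending to $a$, counted with multiplicity. Put
$$T=(\Psi'')^{-1}\Psi',\qquad X=\e\Big(\frac{z-a}\tau\Big),\qquad D=\prod_l\Big(1-\e\Big(\frac{z-a_l(\tau)}\tau\Big)\Big).$$

\begin{lemma}\label{lem:cross}
The function $D$ and the entries of $DT$ are polynomials in $X$ of degree $\le\mu$, with coefficients in $\mathcal E$.
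\end{lemma}

\begin{proof}
Put $y_0=|\tau|^{1/(\mu+1)}$, so that $y_0^{-\mu}=y_0/|\tau|=|\tau|^{-\kappa}$. For small $\tau$ we have $|a_l-a|\le C|\tau|^{1/\mu}\le y_0$. The coefficients of $D$ are symmetric in the $a_l$, so they belong to $\mathcal E$.

The matrix $T$ is $\tau$-periodic. For $z$ in the strip of $\Psi''$, choose $k=O(1/|\tau|)$ such that $z-k\tau$ lies in the strip of $\Psi'$. Then
$$T(z)=\Psi''(z)^{-1}H(z-\tau)\cdots H(z-k\tau)\Psi'(z-k\tau).$$
This shows that $DT$ is holomorphic in $X\in\C^*$ and in $\tau$.

Let $y=|\tau|\im((z-a)/\tau)$ be the signed distance from $a$ to $z+\tau\R$, so that $|X|=e^{-2\pi y/|\tau|}$. If $|y|\ge y_0$, then \eqref{eq:G} bounds each factor $H$ by $1+C|\tau|y_0^{-\mu}$. Hence
$$\|T\|\le C\exp\big(C|\tau|^{-\kappa}+C|y|\big).$$
For small $\tau$ we have $e^{C|y|}\le\max(|X|,|X|^{-1})^{1/2}$. So $T$ has removable singularities at $X=0$ and $X=\infty$, and $DT$ is a polynomial of degree $\le\mu$. Cauchy's inequalities on the circle $y=y_0$ bound its coefficients.
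\end{proof}

\subsection{A formula for the curvature}

Fix $j$ and $0\le l<m$. We consider the integers $n\in\mathcal N_{b,j}$ with $n\equiv l \bmod m$. The root $\zeta_n$ of Lemma \ref{lem:farey} corresponds to $\tau=j/n$. Fix also $x_0=\e(z_0)$ with $\im z_0>\max\im\Sigma$.

Choose a direction in $(0,\pi)$ such that no line with this direction contains two points of $\Sigma\cup\{z_0,z_0+j/m\}$. Let $a_1,\dots,a_s$ be the points of $\Sigma$ between the lines through $z_0$ and $z_s:=z_0+j/m$, numbered from left to right. We have $s\geq1$ because $\Sigma$ is $1/m$-periodic. Separate these points by lines through base points $z_1,\dots,z_{s-1}$, and take for $\Theta$ a small interval around the chosen direction. We obtain solutions $\Psi_0,\dots,\Psi_s$ and crossing matrices $T_i=\Psi_i^{-1}\Psi_{i-1}$, with denominators $D_i$.

\begin{prop}\label{prop:formula}
For large $n$ as above, with $\tau=j/n$ and $q=\zeta_n$,
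\begin{equation}\label{eq:main}
C_{\zeta_n}(x_0)=A_l(q,q^{-l}x_0)\,\Psi_s(z_s-l\tau/m)\,T_s(z_0)\cdots T_1(z_0).
\end{equation}
Consequently, for each $P$ there are finitely many $c_{\mathbf k}\in\mathcal E$ such that, for large $n$, the equation $P(\zeta_n,x_0,C_{\zeta_n}(x_0))=0$ is equivalent to
\begin{equation}\label{eq:exp}
\sum_{\mathbf k}c_{\mathbf k}(j/n)\,\big(\lambda_1^{k_1}\cdots\lambda_s^{k_s}\big)^n=0,\qquad\lambda_i=\e\Big(\frac{z_0-a_i}j\Big).
\end{equation}
\end{prop}

\begin{proof}
Write $n=mk+l$. Then $q^{mk}=q^{-l}$, and $A_{mk}(q,x_0)=\Psi_0(z_0+k\tau)$. Moreover $z_0+k\tau=z_s-l\tau/m$. Since $\Psi_0=\Psi_sT_s\cdots T_1$ and the $T_i$ are $\tau$-periodic, we get \eqref{eq:main}.

The first two factors in \eqref{eq:main} are bounded holomorphic functions of $\tau\in\Lambda$. The variable $X$ of $T_i$ takes the value $\lambda_i^n$ at $z_0$, and $|\lambda_i|<1$. So $D_i(z_0)\to1$. Substitute \eqref{eq:main} in $P$ and multiply by a power of $\prod D_i(z_0)$.
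\end{proof}

\section{The density theorem}

We now count the solutions of \eqref{eq:exp}. This is where the opening of $\Lambda$ is used.

\subsection{Functions of order less than one}

Let $J$ be an open interval containing $0$, of length between $\pi$ and $2\pi$, both excluded. We call $f$ \emph{slow} if it is holomorphic for $\arg w\in J$ and $|w|$ large, and if $\log|f(w)|\le C|w|^\kappa$ for some $\kappa<1$. The functions $c_{\mathbf k}(j/w)$ are slow.

\begin{lemma}\label{lem:slow}
Let $f\ne0$ be slow.
\begin{enumerate}
\item The function $f$ is not $O(e^{-c|w|})$ on any open subsector.
\item There is $\epsilon>0$ such that all but $O(N^{1-\epsilon})$ integers $n\in[N,2N]$ satisfy
$$|f(n)|\ge\exp(-N^{1-\epsilon})\quad\text{and}\quad\sup_{[n,n+1]}|f'/f|\le N^{-\epsilon}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a closed subsector $|\arg w-\varphi|\le\omega$ with $\omega>\pi/2$, and a number $\gamma$ with $\pi/(2\omega)<\gamma<1$. We may increase $\kappa$ so that $\gamma<\kappa<1$. The subharmonic functions $u_N(w)=N^{-\kappa}\log|f(Nw)|$ are locally uniformly bounded above. We claim that they are bounded in $L^1_{\rm loc}$.

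Otherwise a subsequence tends to $-\infty$ locally uniformly \cite[Theorem 4.1.9]{Ho}. Put $h(w)=\operatorname{Re}((e^{-i\varphi}w)^\gamma)$ and consider
$$\log|f|+C_1N^{\kappa-\gamma}h$$
on the part $R\le|w|\le N$ of the subsector. On the two rays we have $h=-|\cos\gamma\omega|\,|w|^\gamma$, so the function is $\le0$ there if $C_1$ is large. On the outer arc it is $\le0$ for large $N$ in the subsequence. The maximum principle gives
$$\log|f(w)|\le C-C_1N^{\kappa-\gamma}(h(w)-R^\gamma).$$
Letting $N\to\infty$, we find that $f$ vanishes wherever $h>R^\gamma$. This contradiction proves the claim, and assertion 1 follows.

By the claim, the Riesz measures of the $u_N$ are locally bounded. So $f$ has $O(N^\kappa)$ zeros $w_k$ in $N\Omega$, where $\Omega$ is a fixed small neighbourhood of $[1,3]$. The harmonic function $u_N-N^{-\kappa}\sum\log|w-w_k/N|$ is bounded in $L^1(\Omega)$. Hence it is bounded on $[1,3]$, together with its gradient. For $t\in[N,3N]$ this gives
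$$\log|f(t)|=\sum_k\log\frac{|t-w_k|}N+O(N^\kappa),\qquad \Big|\frac{f'}f(t)\Big|\le\sum_k\frac1{|t-w_k|}+O(N^{\kappa-1}).$$
Discard the $O(N^\kappa)$ integers at distance $\le2$ from a zero. For the others, $\log|f(n)|\ge-CN^\kappa\log N$, and $\sum_n\sum_k|n-w_k|^{-1}=O(N^\kappa\log N)$. Markov's inequality gives assertion 2 with $\epsilon=(1-\kappa)/3$.
\end{proof}

\begin{prop}\label{prop:sml}
Let $f_1,\dots,f_s$ be non-zero slow functions, with $s\geq1$, and let $\omega_1,\dots,\omega_s\in\C^*$. Assume that no quotient $\omega_i/\omega_k$, $i\neq k$, is a root of unity, and that the quotients of modulus one are algebraic. Then the equation $\sum f_i(n)\omega_i^n=0$ has $O(N^\beta)$ solutions $n\le N$, for some $\beta<1$.
\end{prop}

\begin{proof}
Dividing by an $\omega_i$ of largest modulus, we may assume that $\omega_1,\dots,\omega_{s'}$ are algebraic of modulus one, and that the others have modulus $<1$. By Baker's theorem \cite{Ba}, there is $C_2$ such that $|\omega_i^l-\omega_k^l|\ge(l+1)^{-C_2}$ for $l\geq1$ and distinct $i,k\le s'$.

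Take $\epsilon$ from Lemma \ref{lem:slow}, valid for all the $f_i$. Choose $\delta>0$ with $(sC_2+1)\delta<\epsilon$, and cut $[N,2N]$ into blocks of $M=\lfloor N^\delta\rfloor$ integers. The last block and the blocks containing an exceptional integer of Lemma \ref{lem:slow} have $O(N^{1-\epsilon}M)$ elements in all.

Consider any other block $n_0+[0,M)$. On it, $f_i(n)=f_i(n_0)(1+O(MN^{-\epsilon}))$. Divide the equation by $\max_{i\le s'}|f_i(n_0)|\ge\exp(-N^{1-\epsilon})$. The terms with $i>s'$ are exponentially small. So every solution $n_0+k$ satisfies
$$|g(k)|\le CMN^{-\epsilon},\qquad\text{where } g(k)=\sum_{i\le s'}\gamma_i\omega_i^k,\quad\max|\gamma_i|=1.$$
Say $|\gamma_1|=1$, and let $Z\subset[0,M)$ be the set of these $k$.

If $|Z|\ge2$, there is $1\le l<M$ with $|Z\cap(Z-l)|\ge|Z|^2/(4M)$. On this intersection, $g(k+l)-\omega_{s'}^lg(k)$ satisfies twice the bound for $g$. This sum has one term less, and its first coefficient has modulus $\ge M^{-C_2}$. If $|Z|\ge4M^{1-2^{-s}}$, we can repeat the operation $s'-1$ times and keep a non-empty set. Only the first term then remains, so $M^{-sC_2}\le2^sCMN^{-\epsilon}$. This is false for large $N$.

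Hence $[N,2N]$ contains $O(N^{1-\epsilon}M+NM^{-2^{-s}})$ solutions. We conclude by summing over dyadic intervals.
\end{proof}

\subsection{Proof of the first part of Theorem \ref{thm:B}}\label{sec:proof}

By Corollary \ref{cor:normal}, we may assume that $A$ is confluent at some order $m$.

Applying an automorphism of $\C$ to $(A,P)$ does not change $S(A,P)$. So we may assume that the coefficients of $A$, of $P$ and of the denominators $d$ are algebraic over $K_0=\Q(t_1,\dots,t_g)$, where the $t_i$ and their complex conjugates are algebraically independent. Choose a small $x_0$ such that $x_0$ and $\bar x_0$ are algebraically independent over all these numbers. If $\omega$ is algebraic over $K_0(x_0)$ and $|\omega|=1$, then $\omega=1/\bar\omega$ is also algebraic over the complex conjugate field. Hence $\omega\in\Qb$.

The absolute Galois group of $K_0$ acts transitively on the primitive $n$-th roots of unity, and $x_0$ is transcendental over $K_0$. Therefore a large $n\in\mathcal N_{b,j}$ belongs to $S(A,P)$ if and only if the equation
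$$P(\zeta_n,x_0,C_{\zeta_n}(x_0))=0$$
holds for each of the finitely many conjugates of $(A,P)$ over $K_0$. These conjugates are confluent at the order $m$. By Lemma \ref{lem:farey} and Proposition \ref{prop:formula}, it is enough to show that the set of solutions of \eqref{eq:exp} is nearly periodic.

Restrict $n$ to a residue class modulo a sufficiently divisible integer, and collect the terms of \eqref{eq:exp} whose bases differ by a root of unity. If all the collected coefficients vanish identically, every large $n$ in the class is a solution. Otherwise Proposition \ref{prop:sml} applies, since the $\lambda_i$ are algebraic over $K_0(x_0)$. \qed

\subsection{Examples}

\begin{ex}
Let $A=(1-qx^2)/(1-x^2)$. The curvature is $1$ for $n$ odd, and $(1+x^n)^2/(1-x^n)^2$ for $n$ even. So $S(A)$ is the set of odd integers.
\end{ex}

\begin{ex}\label{ex:hyp}
Let $0,a,b,c$ be integers which are distinct modulo $N$. The companion matrix of the equation
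$$(1-\sigma)(1-q^c\sigma)y=x^N(1-q^a\sigma)(1-q^b\sigma)y$$
is cyclotomic. Let $\zeta$ have order $n$ prime to $N$. A solution $\sum y_ix^{Ni}$ may start at an index $i\equiv0$ or $-c/N \bmod n$, and may stop at an index $i\equiv-a/N$ or $-b/N \bmod n$. If these two pairs interlace on the cycle $\Z/n\Z$, we get two Laurent polynomial solutions whose exponents lie in disjoint sets of classes modulo $n$. Then $n\in S(A)$. For large $n$, this happens when $\{0,c/n\}$ and $\{a/n,b/n\}$ interlace in $\Z/N\Z$. This is the condition which appears in the theorem of Beukers and Heckman \cite{BH}.
\end{ex}

\section{Cyclotomic systems}

In this section $A$ is cyclotomic and $S(A)$ is infinite. We normalize $A$ and $d$ as in Corollary \ref{cor:normal}. We shall show that the coefficients in \eqref{eq:exp} cannot oscillate.

\subsection{Unipotent curvatures}

\begin{prop}\label{prop:unip}
Let $m\in S(A)$ be large enough. For every large prime $p$, the curvature is unipotent at all roots of unity of order $mp$. Moreover the local monodromies of \eqref{eq:ode} are quasi-unipotent.
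\end{prop}

\begin{proof}
The direct sum of the Galois conjugates of $A$ has the same set $S(A)$ and the same $d$. After a constant change of basis it is defined over $\Q$. So we may assume that $A\in GL_r(\Q(q,x))$.

Let $\xi$ be a root of unity of order $n$ at which $A$ is regular, and put $X=x^n$. The product $D_\xi=\prod_{k<n}d(\xi,\xi^kx)$ is a polynomial of degree $\nu$ in $X$. Its roots and its leading coefficient are roots of unity. Since $C_\xi(\xi x)$ is conjugate to $C_\xi(x)$, we have
$$\det(T-D_\xi C_\xi)=T^r+\sum_{i=1}^rf_{i,\xi}(X)T^{r-i},\qquad f_{i,\xi}\in\Q(\xi)[X],\quad\deg f_{i,\xi}\le i\nu .$$

\emph{Step 1: the coefficients of the $f_{i,\xi}$ are bounded in $\C$, independently of $\xi$.} Otherwise $M_\xi=\max_i\|f_{i,\xi}\|^{1/i}$ tends to infinity along a sequence. We may assume that $f_{i,\xi}/M_\xi^i$ converges to a polynomial $f_i$. Let $k\ge1$ be the largest index with $f_k\ne0$, and choose a circle $|X|=R<1$ on which $f_k$ has no zero. On this circle $|D_\xi|$ is bounded above and below. So $k$ eigenvalues of $C_\xi$ have modulus $\ge cM_\xi$, and the others are $o(M_\xi)$.

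Fix one such $\xi$ with $M_\xi$ large. We use the classical stability of invariant cone fields. On the circle $|x|=R^{1/n}$, the two groups of eigenvalues define a continuous splitting $v=v_++v_-$ of $\C^r$. For large $l$, the matrix $C_\xi(x)^l$ maps the cone $\{\|v_-\|\le\|v_+\|\}$ into $\{\|v_-\|\le\|v_+\|/4\}$, and multiplies $\|v_+\|$ by at least $4$. By continuity, if $|q|=1$ and $q$ is close to $\xi$, then $A_{nl}(q,x)$ maps the cone at $x$ into the cone at $q^{nl}x$, and at least doubles $\|v_+\|$. So $A_{nlk'}(q,x)\ne I$ for all $k'\ge1$. But the roots of unity whose order lies in the infinite set $S(A)$ are dense in the unit circle. This is a contradiction.

\emph{Step 2: integrality.} Choose a cyclic vector over $\Q(q,x)$, and write each non-zero coefficient $a_i$ as
$$a_i=\frac{g(q)}{h(q)}\cdot\frac{U(q,x)}{V(q,x)},$$
with $g,h$ coprime in $\Z[q]$ and $U,V$ primitive in $\Z[q][x]$. Let $\mathfrak u$ and $\mathfrak v$ be the ideals generated by the coefficients of $U$ and of $V$. The ideals $(g,h)$, $\mathfrak u$ and $\mathfrak v$ lie in no prime of height one, so they have finite index in $\Z[q]$.

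Let $\xi$ have large order in $S(A)$. Apply Lemma \ref{lem:newton} to the Gauss norm at each finite place of $\Q(\xi)$. It shows that $h(\xi)$ divides the image of the ideal $(g,h)\mathfrak u$ in $\Z[\xi]$. Hence the norm of $h(\xi)$ is bounded.

By \cite{BIR}, if $\alpha\in\Qb^*$ is not a root of unity, then only finitely many roots of unity $\xi$ make $\xi-\alpha$ a unit outside a given finite set of primes. So the non-zero roots of $h$ are roots of unity. The bound on the norm then forces the leading coefficient of $h$ to be $\pm1$. We take $m$ larger than the orders of all these roots, and such that $A$ is confluent at $m$.

Now let $\xi$ have order $mp$, with $p$ large. If $\alpha\neq0$ is a root of $h$, the order of $\xi/\alpha$ is divisible by $p$ and by another prime. So $h(\xi)$ is a unit. The ideal $\mathfrak v$ generates the unit ideal of $\Z[\xi]$, because the finitely many residue fields of $\Z[q]/\mathfrak v$ have characteristic different from $p$ and contain no element of order $p$. Thus $a_i(\xi,x)$ has Gauss norm $\le1$ at every finite place, and $\Phi$ preserves the lattice spanned by the cyclic basis. It follows that $f_{i,\xi}\in\Z[\xi][X]$.

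\emph{Step 3: a congruence.} Write $\xi=\zeta\eta$, with $\zeta$ of order $m$ and $\eta$ of order $p$, and put $\varpi=\xi^m-1$. Let $\mathfrak o$ be the valuation ring of the Gauss norm at a place above $p$. Since $m\in S(A)$, the matrix $\widetilde G=(A_m-I)/(q^m-1)$ has no pole along $q=\zeta$. So $\widetilde G(\xi,x)\in M_r(\mathfrak o)$ for large $p$. The operator
$$\Delta=\frac{\Phi^m-1}\varpi\ :\ v\longmapsto\frac{\sigma^mv-v}\varpi+\sigma^m(v)\widetilde G$$
therefore preserves $\mathfrak o^r$. Modulo $\varpi$ it becomes $v\mapsto x\,dv/dx+v\,\widetilde G(\zeta,x)$. As $p/\varpi^{p-1}\equiv-1$, the binomial formula gives
\begin{equation}\label{eq:pcurv}
\frac{\Phi^{mp}-1}{\varpi^p}\equiv\Delta^p-\Delta\pmod\varpi .
\end{equation}

In particular $C_\xi\equiv I \bmod p$. So the coefficients of $f_{i,\xi}-(-1)^i\binom riD_\xi^i$ lie in $p\Z[\xi]$. By Step 1, all their conjugates are bounded independently of $p$. They therefore vanish for large $p$, which means that $C_\xi$ is unipotent.

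Finally, the right side of \eqref{eq:pcurv} is the $p$-curvature of the dual of \eqref{eq:ode}, written in the variable $x$. It is nilpotent at almost all places. By Katz's theorem \cite[Theorem 13.0]{Ka}, such a system is regular singular, with quasi-unipotent local monodromies.
\end{proof}

\subsection{Moderate growth}

We fix $m$ as in Proposition \ref{prop:unip} and return to the notation of Section \ref{sec:conf}. We need more than the regularity of \eqref{eq:ode}, namely a bound which is uniform in $\tau$.

\begin{lemma}\label{lem:mod}
For each $a\in\Sigma$ there are $\rho,R,C>0$ such that, for all small $\tau\in\C^*$,
$$\|H(z+(k-1)\tau)\cdots H(z)\|\le|\tau|^{-C}$$
whenever $\im((z-a)/\tau)=R$ and the points $z$ and $z+k\tau$ lie within distance $2\rho$ of $a$.
\end{lemma}

\begin{proof}
The number $x_1=\e(a)$ is a root of unity. Put $q=\zeta(1+h)$ and $x=x_1(1+hs)$. Then $\Qb(q,x)=\Qb(s)(h)$, and
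$$\sigma^m(s)=q^ms+(q^m-1)/h .$$
Choose a cyclic vector for $\Phi^m$, with coefficients $b_i$. Specialize $h=\eta-1$, where $\eta$ has large prime order $p$, and use the Gauss norm in $s$ at a place above $p$. This norm is invariant under $\sigma^m$, and $|b_i|=|\eta-1|^{\operatorname{ord}_hb_i}$. By Proposition \ref{prop:unip} and Lemma \ref{lem:newton}, we have $\operatorname{ord}_hb_i\ge0$. So the cyclic basis spans a $\Phi^m$-stable lattice $\mathcal L$ over the valuation ring of $\operatorname{ord}_h$.

Put $y=hs$ and $t=1/s$, so that $h=yt$, and let $\mathcal R=\Qb[y,t]_{(y,t)}$. The valuation ring of $\operatorname{ord}_h$ is $\mathcal R_{(y)}$. We have $\sigma^m(s)=s(1+tu)$ with $u\in\mathcal R$. So $\sigma^m$ preserves $\mathcal R$ and $\mathcal R[1/y]$, and is trivial modulo $t$. Each binomial factor of $d_m$ is a unit of $\mathcal R$, or $y$ times a unit. Hence $A_m\in I+tM_r(\mathcal R[1/y])$.

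The module $\mathcal M=\mathcal R[1/y]^r\cap\mathcal L$ is finitely generated and reflexive over the two-dimensional regular local ring $\mathcal R$. So it is free. Since $t$ is a unit of $\mathcal R_{(y)}$,
$$(\Phi^m-1)\mathcal M\subset t\mathcal R[1/y]^r\cap\mathcal L=t\mathcal M .$$
A basis of $\mathcal M$ thus gives $Q\in GL_r(\mathcal R[1/y])$ with $\sigma^m(Q)A_mQ^{-1}\in I+tM_r(\mathcal R)$.

Now $|y|\asymp|z-a|$ and $|t|\asymp|\tau|/|z-a|$. If $\rho$ is small and $R$ is large, then on the region $R|\tau|\le|z-a|\le2\rho$ we have
$$\|Q(z+\tau)H(z)Q(z)^{-1}\|\le1+\frac{C|\tau|}{|z-a|},\qquad\|Q(z)^{\pm1}\|\le|\tau|^{-C}.$$
The product telescopes, and $\sum_i|\tau|/|z+i\tau-a|=O(\log(1/|\tau|))$.
\end{proof}

\subsection{Quasi-analyticity}

Consider, on the line of arguments $\phi=\arg\tau$, the sheaf of functions which are holomorphic and $O(|\tau|^{-C})$ on small sectors. Let $\mathcal Q$ be its quotient by the ideal of functions which are $O(e^{-c/|\tau|})$. We call \emph{Gevrey germ} a section of $\mathcal Q$ over $\R$ which is $2\pi N$-periodic for some $N\geq1$. By the theorem of Ramis and Sibuya (see \cite[Chapter 6]{LR}), a Gevrey germ has an asymptotic expansion in $\C((\tau^{1/N}))$, and it is zero if this expansion is zero.

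\begin{defin}
An element of the stalk of $\mathcal Q$ at $\phi=0$ is \textbf{tame} if it has the form $u\,\tau^Lv$. Here $u$ is a row, $v$ a column and $L$ a square matrix of Gevrey germs, and $L$ tends to a nilpotent matrix as $\tau\to0$.
\end{defin}

\begin{lemma}\label{lem:tame}
The tame elements form a ring. A non-zero tame element $f$ satisfies $|f(\tau)|\ge\tau^C$ for all small $\tau>0$.
\end{lemma}

\begin{proof}
For the first assertion, use direct sums and tensor products.

By the Cayley--Hamilton theorem, $\tau^L$ is a combination of finitely many powers of $L$, with coefficients of moderate growth. So if $f=u\tau^Lv\neq0$, then some Gevrey germ $uL^kv$ is non-zero, and so is its expansion $\hat u\hat L^k\hat v$. Since $L$ has a nilpotent limit, the series $\hat u\exp(\ell\hat L)\hat v$ lies in $\C[\ell]((\tau^{1/N}))$. It is non-zero, as one sees by differentiating $k$ times at $\ell=0$. Duhamel's formula around the limit of $L$ shows that, for $\ell=\log\tau$, this series is an asymptotic expansion of $f$. Its first term gives the lower bound.
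\end{proof}

\begin{prop}\label{prop:tame}
The coefficients $c_{\mathbf k}$ of \eqref{eq:exp} are tame.
\end{prop}

\begin{proof}
\emph{Step 1: transport away from $\Sigma$.} A \emph{local solution} at $(z_*,\phi)$, where $z_*\notin\Sigma$, is a solution of \eqref{eq:diff} which is holomorphic and bounded, together with its inverse, on the product of a disc about $z_*$ and a sector about $\phi$. Local solutions exist for every $\phi$, by Proposition \ref{prop:sol} with a suitable $\Theta$.

The quotient of two local solutions is $\tau$-periodic. So it is a bounded holomorphic function of $\e((z-z_*)/\tau)$ on an annulus of radii $e^{\pm c/|\tau|}$. On a smaller disc it is therefore independent of $z$, up to an exponentially small error.

Let $\gamma$ be a path in $\C\setminus\Sigma$. Multiplying the matrices $\Psi(z'')\Psi(z')^{-1}$ along a fine subdivision of $\gamma$, we obtain a transport matrix $M_\gamma$ with entries in $\mathcal Q$. By what precedes, it does not depend on the local solutions, and depends only on the homotopy class of $\gamma$. It is thus a $2\pi$-periodic section, that is, a matrix of Gevrey germs. By Montel's theorem, its limit at $\tau=0$ is the transport of \eqref{eq:ode}. The same independence shows that the factor
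$$\Psi_s(z_s-l\tau/m)=\Psi_s(z_s-l\tau/m)\Psi_s(z_s)^{-1}$$
of \eqref{eq:main} comes from a matrix of Gevrey germs. The first factor of \eqref{eq:main} is holomorphic at $\tau=0$.

\emph{Step 2: crossing a point $a\in\Sigma$.} Take $\rho$ small and $R$ as in Lemma \ref{lem:mod}. For $\phi\in\R$, choose local solutions $\Psi^\pm$ at $(a\pm\rho e^{i\phi},\phi)$, equal to $I$ at the points $a\pm\rho e^{i\phi}$. For $\arg\tau$ near $\phi$, continue $\Psi^-$ by \eqref{eq:diff} along the line $\im((z-a)/\tau)=R$. Then $(\Psi^+)^{-1}\Psi^-$ is a function of $X$ on the circle $|X|=e^{-2\pi R}$.

Fix $k\in\Z$, and let $E(\phi)$ be the $k$-th Laurent coefficient of this function. It has moderate growth by Lemma \ref{lem:mod}. Its class in the stalk of $\mathcal Q$ at $\phi$ does not depend on the choice of $\Psi^\pm$.

Let $M_\pm(\phi)$ be the transport along the arc $a\pm\rho e^{i\phi'}$, where $\phi'$ runs from $0$ to $\phi$. When $\phi$ moves a little, we may keep the same local solutions and only renormalize them. Therefore the germs
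$$\widetilde E(\phi)=M_+(\phi)^{-1}E(\phi)M_-(\phi)$$
glue to a section of $\mathcal Q$ over $\R$. With $g_\pm$ the transports along the full circle, it satisfies
$$\widetilde E(\phi+2\pi)=g_+^{-1}\widetilde E(\phi)g_- .$$

By Proposition \ref{prop:unip}, the limits of $g_\pm^N$ are unipotent for some $N$. Then $L_\pm=(2\pi iN)^{-1}\log g_\pm^N$ are matrices of Gevrey germs with nilpotent limits, and the section $\tau^{L_+}\widetilde E\,\tau^{-L_-}$ is $2\pi N$-periodic. Hence the entries of $E(0)=\widetilde E(0)$ are tame.

\emph{Step 3: the matrices $T_i$.} Let $a=a_i$ and $\phi=0$. The matrix $\Psi_{i-1}$ is a local solution along the path which follows its strip from $z_{i-1}$ to the height of $a$, and then runs horizontally to $a-\rho$. Indeed the horizontal part avoids $\Sigma$, and continuation along it takes $O(1/|\tau|)$ factors $I+O(\tau)$. So $\Psi_{i-1}(a-\rho)$ is a transport matrix, and likewise $\Psi_i(a+\rho)$. Taking $\Psi^-=\Psi_{i-1}\Psi_{i-1}(a-\rho)^{-1}$ and $\Psi^+=\Psi_i\Psi_i(a+\rho)^{-1}$, we have
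$$T_i=\Psi_i(a+\rho)^{-1}\,(\Psi^+)^{-1}\Psi^-\,\Psi_{i-1}(a-\rho).$$
So the Laurent coefficients of $T_i$ on $|X|=e^{-2\pi R}$ are tame.

Since $d$ is a product of binomials, the zeros of $d_m$ near $a$ lie in $a+\Q\tau$. Thus $D_i$ has constant coefficients, and the coefficients of $D_iT_i$ are tame. The $c_{\mathbf k}$ are polynomials in $q$ and in the quantities we have considered.
\end{proof}

\subsection{Proof of the second part of Theorem \ref{thm:B}}

By the reduction of Section \ref{sec:proof}, it is enough to show that the set of solutions of \eqref{eq:exp} is eventually periodic. Here $\Sigma\subset\Q$. So each $\lambda_i$ is the product of $\lambda=\e(z_0/j)$ and a root of unity. On each residue class modulo a suitable integer, the equation reads
$$\sum_{k=0}^{k_1}c_k(j/n)\lambda^{kn}=0,\qquad|\lambda|<1,$$
where the $c_k\in\mathcal E$ are tame by Proposition \ref{prop:tame}.

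If the class of $c_k$ in $\mathcal Q$ is zero, then $c_k=0$ by the first assertion of Lemma \ref{lem:slow}. If all the $c_k$ vanish, every large $n$ in the residue class is a solution. Otherwise, by Lemma \ref{lem:tame}, the first non-zero term dominates the sum, and the class contains finitely many solutions. \qed

\section{Back to the Grothendieck--Katz conjecture}

Di Vizio and Hardouin \cite{DH} proved that the intrinsic Galois group of the system is the smallest algebraic subgroup of $GL_r$ over $\C(q,x)$ whose specialization at $\zeta$ contains $C_\zeta$ for almost all roots of unity $\zeta$. Theorem \ref{thm:B} shows that far fewer curvatures are enough. Call a set of positive integers \emph{thick} if its counting function is not $O(N^\beta)$ in any residue class, for any $\beta<1$.

\begin{coro}
Let $\mathcal T$ be a set of positive integers. Assume one of the following.
\begin{enumerate}
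\item The set $\mathcal T$ is thick, and $A$ is confluent or $S(A)$ is infinite.
\item The set $\mathcal T$ meets every residue class, $A$ is cyclotomic and $S(A)$ is infinite.
\end{enumerate}
Then the intrinsic Galois group is the smallest algebraic subgroup whose specializations contain the curvatures of almost all orders in $\mathcal T$.
\end{coro}

\begin{proof}
Let a subgroup with this property be defined by $P_1,\dots,P_k$. The set $\bigcap S(A,P_i)$ contains almost all of $\mathcal T$. It is nearly periodic in the first case and eventually periodic in the second. In both cases its periodic part misses no residue class, so it is cofinite. We conclude by the theorem just quoted.
\end{proof}

For instance, a cyclotomic system whose curvatures are trivial at the orders $k!+k$ has a rational fundamental matrix.

\begin{remark}
Formula \eqref{eq:pcurv} transfers our results to $p$-curvatures. Let $A$ be cyclotomic, with $S(A)$ infinite of eventual period $N$, and let $m\in S(A)$ be large. Then $mp\in S(A)$ for $p\equiv1 \bmod N$. So the differential system \eqref{eq:ode} is globally nilpotent, and its $p$-curvature vanishes for all large primes $p\equiv1 \bmod N$. If $mp\in S(A)$ for almost all $p$, then Grothendieck's conjecture predicts that its monodromy is finite. We have not been able to prove this.
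\end{remark}

Our method needs $q$ to be an indeterminate, and says nothing about the reductions of a fixed algebraic $q$. We also do not know whether the exceptional set in Theorem \ref{thm:A} can be infinite. For general singularities, the congruence in Proposition \ref{prop:unip} is too weak to force unipotence, and the equation \eqref{eq:exp} may contain several terms of the same modulus. We nevertheless expect the following.

\begin{Conj}
For every $A\in GL_r(\C(q,x))$, the set $S(A)$ is eventually periodic.
\end{Conj}

\end{document}
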